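\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\nbar}{\overline{\mathbb N}{}^{\times}}
\newcommand{\nxxz}{{\mathbb N^\times}\!\ltimes\mathbb Z}
\newcommand{\tnxxz}{\mathcal T(\nxxz)}
\newcommand{\primes}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\KMS}[1]{\ensuremath{\mathrm{KMS}_{#1}}}
\newcommand{\IIIone}{\ensuremath{\mathrm{III}_1}}

\title[A short proof of the supercritical phase transition]{A short proof of the supercritical phase transition on the Toeplitz algebra of $\nxxz$}
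\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toeplitz algebra; KMS states; type $\mathrm{III}_1$ factors}

\begin{document}

\begin{abstract}
Laca and Schulz proved that for $0<\beta\le1$ the \KMS{\beta} states of $\tnxxz$ form a Bauer simplex whose extreme boundary is the one-point compactification of $\nx$. We give a short proof of their theorem, including the factor types and the case $\beta=0$. We write a \KMS{\beta} state as an average with weights $m^{-s}/\zeta(s)$, for arbitrary $s>1$, and let $s$ decrease to $1$. A single summation by parts then yields both the classification and the type. The only facts from number theory that we need are M\"obius inversion and the divergence of the harmonic series. The argument also shows that the state associated to Lebesgue measure has type \IIIone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the system of Bost and Connes \cite{BC}, and in many of those modelled on it, such as \cite{LR}, equilibrium is unique at high temperature. Proving this, and finding the type of the resulting factor, is usually the hardest part of the analysis, and it is where the distribution of primes comes in \cite{Nes02,Nes11}. The right Toeplitz algebra of the affine semigroup behaves differently. An Huef, Laca and Raeburn \cite{aHLR} computed its \KMS{\beta} states for $\beta>1$ and found three distinct states at $\beta=1$. Laca and Schulz \cite{LS}, see also \cite{Sch}, then determined all the states for $\beta\in[0,1]$. Our purpose is to give a much shorter proof of their result.

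The algebra in question, $\tnxxz$, acts on the Hilbert space with orthonormal basis $\{e_{(m,j)}:m\in\nx,\ j\in\Z\}$, where $\nx=\{1,2,\dots\}$. Its generators are the unitary $U$ and the isometries $V_a$, $a\in\nx$, given by
\[
Ue_{(m,j)}=e_{(m,j+m)},\qquad V_ae_{(m,j)}=e_{(am,j)},
\]
and its dynamics is $\sigma_t(U)=U$, $\sigma_t(V_a)=a^{it}V_a$. We write $\mu$ for the M\"obius function and $\varphi$ for Euler's function. As in \cite{LS}, we put
\[
\varphi_\beta(n)=n^\beta\prod_{p|n}(1-p^{-\beta}),\qquad\text{so that}\qquad \sum_{d|n}\varphi_\beta(d)=n^\beta .
\]
Let $\nbar=\nx\sqcup\{\infty\}$ be the one-point compactification of $\nx$. The following is \cite[Theorem 1.1]{LS}, except that in part (b) the type is given there only as $\mathrm{III}$.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1]$ and let $K_\beta$ be the set of \KMS{\beta} states of $(\tnxxz,\sigma)$.
\begin{enumerate}
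\item[(a)] For every $n\in\nx$ the formula
\begin{equation}\label{eqn:finite}
\psi_{\beta,n}(V_aU^kV_b^*)=\delta_{a,b}\,a^{-\beta}\,r^{-\beta}\sum_{d|r}\mu(d)\frac{\varphi_\beta(d)}{\varphi(d)},\qquad r=\frac{n}{\gcd(n,k)},
\end{equation}
defines an extremal \KMS{\beta} state, of type \IIIone.
\item[(b)] The formula
\begin{equation}\label{eqn:infinite}
\psi_{\beta,\infty}(V_aU^kV_b^*)=\delta_{a,b}\,\delta_{k,0}\,a^{-\beta}
\end{equation}
defines an extremal \KMS{\beta} state, also of type \IIIone.
\item[(c)] The map $n\mapsto\psi_{\beta,n}$ is a homeomorphism of $\nbar$ onto the extreme boundary $\partial_eK_\beta$ in the weak* topology, and $K_\beta$ is a Bauer simplex.
\end{enumerate}
At $\beta=0$, formula \eqref{eqn:finite} gives the same state $\psi_{0,1}(V_aU^kV_b^*)=\delta_{a,b}$ for all $n\in\nx$. This state and $\psi_{0,\infty}(V_aU^kV_b^*)=\delta_{a,b}\delta_{k,0}$ are precisely the extremal \KMS{0} states, that is, the extremal $\sigma$-invariant tracial states.
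\end{theorem}

A KMS state $\psi$ is determined by the probability measure $\nu_\psi$ on $\T$ with moments $\int z^k\,d\nu_\psi=\psi(U^k)$, so the classification is a statement about measures. Let $Z_n$ be the group of $n$th roots of unity. Let $\eps_n$ be the uniform probability measure on the set $Z_n^*$ of primitive ones, and let $\eps_\infty$ be normalized Lebesgue measure. The measures corresponding to the states above are
\[
\nu_{\beta,n}=n^{-\beta}\sum_{d|n}\varphi_\beta(d)\,\eps_d\quad(n\in\nx),\qquad \nu_{\beta,\infty}=\eps_\infty .
\]
Throughout, a \emph{mixture} is a countable convex combination.

\begin{theorem}\label{thm:measures}
Let $\beta\in[0,1]$ and let $\psi$ be a \KMS{\beta} state.
\begin{enumerate}
\item The measure $\nu_\psi$ is a mixture of the normalized Haar measures of the closed subgroups of $\T$.
\item If $\beta>0$, then $\nu_\psi$ is, in exactly one way, a mixture of the measures $\nu_{\beta,n}$, $n\in\nbar$.
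\end{enumerate}
\end{theorem}

The proof in \cite{LS}, the only earlier one that we know of, begins with a description of the spectrum of the diagonal subalgebra and then has three separate parts. Atomic measures are treated using Dirichlet's theorem. Nonatomic measures are treated by an ergodicity argument for a dilated system, in the manner of \cite{Nes02}; this uses Wiener's lemma, the prime number theorem, Mertens' theorem and the de Bruijn--Hildebrand estimates for smooth numbers. Finally, type \IIIone\ is transferred from the Bost--Connes factor by a theorem on subfactors of finite index.

We use none of these. Our starting point is that if $\psi$ is a \KMS{\beta} state with $\beta\le1$, then for \emph{every} $s>1$ there is a state $\rho_s$ such that
\begin{equation}\label{eqn:key}
\psi(x)=\frac1{\zeta(s)}\,\rho_s\Big(\sum_{m=1}^\infty m^{-s}\,V_m^*xV_m\Big)
\end{equation}
for all $x$ in the von Neumann algebra of $\psi$. The sum runs over all integers, with smooth weights, so summation by parts estimates it in norm, and nothing needs to be known about $\rho_s$. For $x=U^k$ the sum is a polylogarithm, which stays within a bounded distance of the positive half-line. Since $\zeta(s)\to\infty$ as $s\to1$, this leads to Theorem~\ref{thm:measures}(1). For the elements $x$ that arise by differentiating along the flow of weights the sum stays bounded, and this gives the type.

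Formula \eqref{eqn:key} combines two known ideas. One is the reconstruction of a KMS state from a conditional state, see \cite{Lac}, \cite{Nes02} and \cite[Lemma 10.1]{LR}. The other is that the positivity conditions on $\nu_\psi$ persist when the inverse temperature increases \cite[Corollary 9.5]{ALN}, which is used in \cite{LS} to reduce the nonatomic case to $\beta=1$. Passing into the region of convergence and then taking a limit is also the device by which Laca and Neshveyev construct KMS states in \cite[Section 2]{LN}, see also \cite[Section 3]{ALN}. For the present system, the limits of particular low-temperature states as the inverse temperature decreases to $1$ are computed in \cite[Section 9]{aHLR} and \cite[Section 8]{LS}. What we add is that an estimate which is uniform on the circle makes such limits control all the states, and their type as well. The measures $\nu_{\beta,n}$, and their description in terms of the $\eps_n$, are taken from \cite{LS}. We reprove what we need from these papers, and quote only textbook facts about KMS states and type \IIIone\ factors.

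Section~\ref{sec:system} contains preliminaries. In Section~\ref{sec:reconstruction} we prove \eqref{eqn:key} and construct the states $\psi_{\beta,n}$. The estimate is in Section~\ref{sec:estimate}. We apply it in Section~\ref{sec:classification} to prove Theorem~\ref{thm:measures} and the parametrization in Theorem~\ref{thm:main}, and in Section~\ref{sec:type} to find the type.

\section{The Toeplitz system of $\nxxz$}\label{sec:system}

Write $A=\tnxxz$. Evaluating on the basis gives $V_aV_b=V_{ab}$ and $U^kV_a=V_aU^{ak}$, and also $V_a^*V_b=V_bV_a^*$ when $\gcd(a,b)=1$. Hence
\begin{equation}\label{eqn:product}
(V_aU^kV_b^*)(V_cU^lV_d^*)=V_{ac'}U^{kc'+lb'}V_{db'}^*,
\end{equation}
where $b'/c'$ is the fraction $b/c$ in lowest terms. So the \emph{monomials} $V_aU^kV_b^*$ span a dense $*$-subalgebra of $A$. The projections $P_a=V_aV_a^*$ commute, and $P_aP_b=P_{ab}$ when $\gcd(a,b)=1$. The dynamics is implemented by the unitaries $e_{(m,j)}\mapsto m^{it}e_{(m,j)}$, and the monomials are analytic for it.

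For $\beta\ge0$, a \KMS{\beta} state is a $\sigma$-invariant state $\psi$ such that
\begin{equation}\label{eqn:KMS}
\psi(xy)=\psi(y\,\sigma_{i\beta}(x))
\end{equation}
for all analytic $x$ and all $y\in A$. It is enough to check this on monomials \cite[Proposition 8.12.3]{Ped}. The next lemma is from \cite[Proposition 7.2]{aHLR}.

\begin{lemma}\label{lem:KMS}
Let $\beta\ge0$. A state $\psi$ of $A$ is a \KMS{\beta} state if and only if
\[
\psi(V_aU^kV_b^*)=\delta_{a,b}\,a^{-\beta}\psi(U^k)\qquad(a,b\in\nx,\ k\in\Z).
\]
\end{lemma}

\begin{proof}
For a \KMS{\beta} state, invariance gives the case $a\ne b$, and \eqref{eqn:KMS} with $x=V_a$ gives the case $a=b$. Conversely, the formula implies invariance. Let $x=V_aU^kV_b^*$ and $y=V_cU^lV_d^*$. By \eqref{eqn:product}, both $\psi(xy)$ and $\psi(yx)$ vanish unless $ac=bd$. In that case $a/d=b/c=b'/c'$, so
\[
\psi(xy)=(ac')^{-\beta}\psi(U^{kc'+lb'}),\qquad \psi(yx)=(bc')^{-\beta}\psi(U^{kc'+lb'}).
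\]
Thus $\psi(xy)=(a/b)^{-\beta}\psi(yx)$, which is \eqref{eqn:KMS}.
\end{proof}

Given a \KMS{\beta} state $\psi$, let $M=\pi_\psi(A)''$ be the von Neumann algebra of its GNS representation. We omit $\pi_\psi$ from the notation, and keep the letters $\psi$ and $\sigma$ for the normal extensions to $M$. By density, \eqref{eqn:KMS} holds for all analytic $x\in A$ and all $y\in M$. If $\beta>0$, then $\psi$ is faithful on $M$, its modular group is $t\mapsto\sigma_{-\beta t}$, and $M$ is a factor exactly when $\psi$ is extremal in $K_\beta$; see \cite[Section 5.3.1]{BR}. The type of $\psi$ means the type of $M$.

\section{KMS states and subconformal measures}\label{sec:reconstruction}

Let $\primes$ be the set of primes. For $F\subseteq\primes$, let $\nx_F$ be the set of positive integers whose prime factors all lie in $F$, and put $\zeta_F(s)=\sum_{m\in\nx_F}m^{-s}$. When this is finite, $\sum_{d\in\nx_F}\mu(d)d^{-s}=1/\zeta_F(s)$.

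\begin{lemma}\label{lem:reconstruction}
Let $\psi$ be a \KMS{\beta} state, let $s\ge\beta$, and suppose that $\zeta_F(s)<\infty$. Then
\[
\rho_{s,F}(x):=\zeta_F(s)\sum_{d\in\nx_F}\mu(d)d^{-s}\,\psi(V_d^*xV_d)
\]
defines a state of $M$, and
\begin{equation}\label{eqn:reconstruction}
\psi(x)=\frac1{\zeta_F(s)}\sum_{m\in\nx_F}m^{-s}\rho_{s,F}(V_m^*xV_m)\qquad(x\in M).
\end{equation}
\end{lemma}

\begin{proof}
All the series converge absolutely, and $\rho_{s,F}(1)=1$. The right side of \eqref{eqn:reconstruction} equals $\sum_{m,d\in\nx_F}\mu(d)(md)^{-s}\psi(V_{md}^*xV_{md})$, which is $\psi(x)$ because $\sum_{d|n}\mu(d)=\delta_{n,1}$.

It remains to prove positivity. For a finite set $G\subseteq F$ put
\[
R=\prod_{p\in G}(1-p^{\beta-s}P_p)=\sum_{d\in\nx_G}\mu(d)d^{\beta-s}P_d .
\]
This element is $\sigma$-invariant, and it is positive because $s\ge\beta$. By \eqref{eqn:KMS} we have $\psi(P_dx)=d^{-\beta}\psi(V_d^*xV_d)$. So for $x\ge0$,
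\[
\sum_{d\in\nx_G}\mu(d)d^{-s}\psi(V_d^*xV_d)=\psi(Rx)=\psi(R^{1/2}xR^{1/2})\ge0 .
\]
Now let $G$ increase to $F$.
\end{proof}

For $\beta\le1<s$ we may take $F=\primes$, and this gives \eqref{eqn:key} with $\rho_s=\rho_{s,\primes}$. We will also use the lemma with $s=\beta$ and $F$ finite.

In the rest of this section $\beta>0$ is fixed and $F$ is finite. Put $\omega_k(z)=z^k$, and define an operator on measures on $\T$ by
\[
T_F=\frac1{\zeta_F(\beta)}\sum_{m\in\nx_F}m^{-\beta}\omega_{m*}.
\]
Let $\eta_F$ be the probability measure that represents $\rho_{\beta,F}$ on $C^*(U)\cong C(\T)$. Since $V_m^*U^kV_m=U^{km}$, Lemma~\ref{lem:reconstruction} gives
\begin{equation}\label{eqn:eta}
\eta_F=\zeta_F(\beta)\sum_{d\in\nx_F}\mu(d)d^{-\beta}\omega_{d*}\nu_\psi,\qquad \nu_\psi=T_F\eta_F .
\end{equation}
There is a converse.

\begin{lemma}\label{lem:existence}
Let $\nu$ be a probability measure on $\T$. Suppose that for all sufficiently large finite $F\subset\primes$ there is a probability measure $\eta_F$ with $\nu=T_F\eta_F$. Then $\nu=\nu_\psi$ for some \KMS{\beta} state $\psi$.
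\end{lemma}

\begin{proof}
For $m\in\nx$, identify the closed span of $\{e_{(m,j)}:j\in\Z\}$ with $L^2(\T)$ by $e_{(m,j)}\leftrightarrow z^j$. The compression of $V_aU^kV_b^*$ to this subspace is multiplication by $z^{km/a}$ if $a=b$ and $a|m$, and is zero otherwise. Hence compression is a unital positive map $E_m:A\to C(\T)$, and
\[
\psi_F(x)=\frac1{\zeta_F(\beta)}\sum_{m\in\nx_F}m^{-\beta}\int E_m(x)\,d\eta_F
\]
is a state of $A$. As soon as $a\in\nx_F$, we have
\[
\psi_F(V_aU^kV_b^*)=\delta_{a,b}\,a^{-\beta}\int z^k\,d(T_F\eta_F)=\delta_{a,b}\,a^{-\beta}\int z^k\,d\nu .
\]
So the $\psi_F$ converge weak* as $F\nearrow\primes$, and Lemma~\ref{lem:KMS} applies to the limit.
\end{proof}

\begin{remark}
Positivity of the first expression in \eqref{eqn:eta}, for all finite $F$, is the condition called \emph{$\beta$-subconformality} in \cite{LS}. By \eqref{eqn:eta} and Lemma~\ref{lem:existence}, the $\beta$-subconformal probability measures are exactly the measures $\nu_\psi$. So Theorem~\ref{thm:measures} also recovers their classification.
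\end{remark}

Let $\mathcal E$ be the set of mixtures of the mutually singular measures $\eps_n$, $n\in\nbar$. It contains the $\nu_{\beta,n}$ and the normalized Haar measure of every closed subgroup of $\T$. By M\"obius inversion, a measure in $\mathcal E$ is determined by its values on the sets $Z_d$, $d\in\nx$. Moreover,
\begin{equation}\label{eqn:push}
\omega_{k*}\eps_n=\eps_{n/\gcd(n,k)}\quad(n\in\nx,\ k\in\Z),\qquad \omega_{k*}\eps_\infty=\eps_\infty\quad(k\ne0),
\end{equation}
where the first formula holds because reduction $(\Z/n\Z)^*\to(\Z/r\Z)^*$ is a surjective homomorphism for $r|n$. In particular, $\mathcal E$ is invariant under $T_F$ and under $\omega_{m*}$ for $m\in\nx$.

\begin{lemma}\label{lem:values}
Let $n,d\in\nx$ and put $r=n/\gcd(n,d)$. Then
\[
\nu_{\beta,n}(Z_d)=r^{-\beta},\qquad
(T_F\eps_n)(Z_d)=\begin{cases}r^{-\beta}&\text{if }r\in\nx_F,\\0&\text{otherwise.}\end{cases}
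\]
In particular, $T_F\eps_n=\nu_{\beta,n}$ whenever $n\in\nx_F$.
\end{lemma}

\begin{proof}
We have $\nu_{\beta,n}(Z_d)=n^{-\beta}\sum_{e|\gcd(n,d)}\varphi_\beta(e)=r^{-\beta}$. Next, $(\omega_{m*}\eps_n)(Z_d)$ equals $1$ if $n|md$, that is, if $r|m$, and equals $0$ otherwise. Summing over $m\in\nx_F$ gives the second formula. The last assertion follows because both measures lie in $\mathcal E$.
\end{proof}

\begin{prop}\label{pro:existence}
For each $n\in\nbar$ there is a \KMS{\beta} state $\psi_{\beta,n}$ with measure $\nu_{\beta,n}$, and it is given by \eqref{eqn:finite} or \eqref{eqn:infinite}.
\end{prop}

\begin{proof}
We have $\nu_{\beta,n}=T_F\eps_n$ for all large $F$, also when $n=\infty$, so Lemma~\ref{lem:existence} provides the state. By Lemma~\ref{lem:KMS} it remains to compute the moments, and for $n=\infty$ these are clear. Let $n\in\nx_F$ and $r=n/\gcd(n,k)$. Since $\omega_{k*}$ commutes with $T_F$, we get $\omega_{k*}\nu_{\beta,n}=T_F\eps_r=\nu_{\beta,r}$. The primitive $d$th roots of unity add up to $\mu(d)$, so
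\[
\int z^k\,d\nu_{\beta,n}=\int z\,d\nu_{\beta,r}=r^{-\beta}\sum_{d|r}\varphi_\beta(d)\frac{\mu(d)}{\varphi(d)}.\qedhere
\]
\end{proof}

\section{A uniform estimate for Dirichlet series}\label{sec:estimate}

The estimate comes from the classical way of handling a trigonometric series: split it at the point where $z^m$ starts to oscillate. What matters is that the bound depends on neither $s$ nor $z$.

\begin{lemma}\label{lem:estimate}
Let $g:[0,\infty)\to\C$ be a $C^1$ function with $|g|\le1$ and $|g'|\le1$. Let $1<s\le2$ and $z\in\T$, and put $K=2/|1-z|\in[1,\infty]$. Then
\[
\Big|\sum_{m=1}^\infty m^{-s}g(\log m)z^m-\int_1^Kx^{-s}g(\log x)\,dx\Big|\le10 .
\]
\end{lemma}

\begin{proof}
Put $f(x)=x^{-s}g(\log x)$. For $x\ge1$ we have $|f(x)|\le1/x$ and $|f'(x)|\le3/x^2$. Suppose first that $z\ne1$. The geometric sums $S(x)=\sum_{K<m\le x}z^m$ satisfy $|S(x)|\le K$, so summation by parts gives
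\[
\Big|\sum_{m>K}f(m)z^m\Big|=\Big|\int_K^\infty S(x)f'(x)\,dx\Big|\le3 .
\]
Since $|z^m-1|\le m|z-1|$,
\[
\Big|\sum_{m\le K}f(m)(z^m-1)\Big|\le K|z-1|=2 .
\]
Finally, with $\{x\}$ the fractional part of $x$,
\[
\Big|\sum_{m\le K}f(m)-\int_1^Kf(x)\,dx\Big|=\Big|f(1)-\{K\}f(K)+\int_1^K\{x\}f'(x)\,dx\Big|\le5 .
\]
Adding the three bounds proves the claim. If $z=1$, only the last one is needed, without the term $\{K\}f(K)$.
\end{proof}

\begin{cor}\label{cor:estimate}
Let $1<s\le2$ and $z\in\T$.
\begin{enumerate}
\item The number $L_s(z):=\sum_{m\ge1}m^{-s}z^m$ lies within distance $10$ of $[0,\infty)$.
\item If $h$ is a $C^2$ function on $[0,\infty)$ with $|h|,|h'|,|h''|\le1$, then
\[
\Big|\sum_{m=1}^\infty m^{-s}h'(\log m)z^m\Big|\le12 .
\]
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $g=1$. For (2) take $g=h'$ and integrate by parts:
\[
\int_1^Kx^{-s}h'(\log x)\,dx=\Big[x^{1-s}h(\log x)\Big]_1^K+(s-1)\int_1^Kx^{-s}h(\log x)\,dx .
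\]
The right side has modulus at most $(K^{1-s}+1)+(1-K^{1-s})=2$.
\end{proof}

\section{KMS states at supercritical temperature}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:measures}(1)]
For $1<s\le2$ and a root of unity $w$, put
\[
\gamma_s(w)=\frac{\rho_s(L_s(wU))}{\zeta(s)} .
\]
Then $|\gamma_s(w)|\le1$. Since $\rho_s(L_s(wU))$ is an average of values of $L_s$, Corollary~\ref{cor:estimate}(1) shows that $\gamma_s(w)$ lies within $10/\zeta(s)$ of $[0,\infty)$. There are countably many $w$, so we can choose a sequence $s_j\searrow1$ along which every $\gamma_s(w)$ converges. Because $\zeta(s_j)\to\infty$, each limit $\gamma(w)$ is real and nonnegative.

Let $k\ge1$. By \eqref{eqn:key} we have $\psi(U^k)=\rho_s(L_s(U^k))/\zeta(s)$. We combine this with the familiar distribution relation (cf.\ \cite{Mil})
\[
\sum_{w\in Z_k}L_s(wz)=k\sum_{m:\,k|m}m^{-s}z^m=k^{1-s}L_s(z^k)
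\]
to get $k^{1-s}\psi(U^k)=\sum_{w\in Z_k}\gamma_s(w)$. In the limit,
\begin{equation}\label{eqn:moments}
\psi(U^k)=\sum_{d|k}t_d,\qquad\text{where}\quad t_d=\sum_{w\in Z_d^*}\gamma(w)\ge0 .
\end{equation}
Taking $k=N!$ and letting $N\to\infty$ shows that $\sum_dt_d\le1$. Complex conjugation extends \eqref{eqn:moments} to $k<0$.

Let $\lambda_d$ be the uniform probability measure on $Z_d$. Its $k$th moment is $1$ if $d|k$ and $0$ otherwise. Comparing moments, we conclude that
\[
\nu_\psi=\sum_{d\in\nx}t_d\lambda_d+\Big(1-\sum_{d\in\nx}t_d\Big)\eps_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}(2)]
By part (1), $\nu_\psi\in\mathcal E$. Let $F$ be the set of the first $j$ primes, and let $q$ be the next prime. By \eqref{eqn:eta}, the probability measure $\eta_F$ is a finite linear combination of elements of $\mathcal E$. As the $\eps_n$ are mutually singular, it follows that $\eta_F$ is a mixture $\sum_{n\in\nbar}c_{j,n}\eps_n$. Now evaluate $\nu_\psi=T_F\eta_F$ on $Z_d$. An integer $r\notin\nx_F$ is at least $q$, so Lemma~\ref{lem:values} gives
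\[
\Big|\nu_\psi(Z_d)-\sum_{n\in\nx}c_{j,n}\,\nu_{\beta,n}(Z_d)\Big|\le q^{-\beta}.
\]
Pass to a subsequence of the indices $j$ along which $c_{j,n}\to c_n$ for every $n\in\nx$. Then $c_\infty:=1-\sum_{n\in\nx}c_n\ge0$. Since $\nu_{\beta,n}(Z_d)\le(d/n)^\beta$, the tails of the sums above are small uniformly in $j$, and therefore
\[
\nu_\psi(Z_d)=\sum_{n\in\nx}c_n\,\nu_{\beta,n}(Z_d)\qquad(d\in\nx).
\]
Thus $\nu_\psi$ and $\sum_{n\in\nbar}c_n\nu_{\beta,n}$ are measures in $\mathcal E$ that agree on every $Z_d$, and so they are equal.

For uniqueness, note that any such decomposition satisfies
\[
\nu_\psi(Z_d^*)=\varphi_\beta(d)\sum_{n\in d\nx}c_nn^{-\beta}.
\]
So $\nu_\psi$ determines the values on the sets $d\nx$ of the finite measure on $\nx$ with masses $c_nn^{-\beta}$. These sets include $\nx$ and are closed under finite intersections. They generate the full $\sigma$-algebra, because $\{d\}=d\nx\setminus\bigcup_pdp\nx$. Hence $c_n$ is determined for every finite $n$, and then so is $c_\infty$.
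\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, apart from the type]
Let $\beta\in(0,1]$. By Lemma~\ref{lem:KMS}, Proposition~\ref{pro:existence} and Theorem~\ref{thm:measures}(2), the map
\begin{equation}\label{eqn:param}
(c_n)\mapsto\sum_{n\in\nbar}c_n\psi_{\beta,n}
\end{equation}
is an affine bijection from the probability measures on $\nbar$ onto $K_\beta$. So the $\psi_{\beta,n}$ are distinct, and they are exactly the extreme points of $K_\beta$. For $k\ne0$ and $r=n/\gcd(n,k)$, formula \eqref{eqn:finite} gives
\[
0\le\psi_{\beta,n}(U^k)=r^{-\beta}\prod_{p|r}\Big(1-\frac{p^\beta-1}{p-1}\Big)\le\Big(\frac{|k|}{n}\Big)^{\beta}.
\]
Hence $\psi_{\beta,n}\to\psi_{\beta,\infty}$ as $n\to\infty$, that is, $n\mapsto\psi_{\beta,n}$ is continuous on $\nbar$. Then \eqref{eqn:param} is weak* continuous too. By compactness both maps are homeomorphisms onto their images, which proves (c).

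We turn to $\beta=0$. Formulas \eqref{eqn:finite} and \eqref{eqn:infinite} are continuous in $\beta$, so each $\psi_{\beta,n}$ converges to a state as $\beta\searrow0$. Since $\varphi_0(d)=\delta_{d,1}$, the limit is $\psi_{0,1}$ for every finite $n$, and it is $\psi_{0,\infty}$ for $n=\infty$. Both are \KMS{0} states by Lemma~\ref{lem:KMS}.

Conversely, let $\psi$ be a \KMS{0} state and let $k\ge1$. Then $\psi(1-P_k)=0$, so by the Cauchy--Schwarz inequality
\[
\psi(U)=\psi(UP_k)=\psi(V_kU^kV_k^*)=\psi(U^k).
\]
By \eqref{eqn:moments} this common value is $t_1\in[0,1]$. Hence $\psi=t_1\psi_{0,1}+(1-t_1)\psi_{0,\infty}$.
\end{proof}

\section{Type}\label{sec:type}

We use the standard criterion that a factor with a faithful normal state has type \IIIone\ if and only if its crossed product by the modular group is a factor \cite[Chapter XII]{Tak}. The next proposition completes the proof of Theorem~\ref{thm:main}.

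\begin{prop}\label{pro:type}
For $\beta\in(0,1]$, every extremal \KMS{\beta} state $\psi$ has type \IIIone.
\end{prop}

\begin{proof}
The algebra $M$ is a factor, and its modular group is $\sigma$ up to a rescaling of time. So we must show that $N=M\rtimes_\sigma\R$ has trivial centre.

\smallskip
\emph{Step 1: central elements as functions.}
In the usual realization of $N$ inside $M\mathbin{\bar\otimes}B(L^2(\R))$, the generators are $U\otimes1$, the products of $V_a$ with the multiplication operators $r\mapsto a^{-ir}$, and the translations. Apply the Fourier transform to $L^2(\R)$. Then $N$ is generated by
\[
U\otimes1,\qquad V_a\otimes\tau_{\log a}\quad(a\in\nx),\qquad 1\otimes L^\infty(\R),
\]
where $(\tau_u\xi)(t)=\xi(t+u)$. Checking on these generators, we see that $\Ad(1\otimes\tau_u)$ maps $N$ onto itself, and that $\sigma_r\otimes\Ad\chi_r$ fixes $N$ pointwise, where $\chi_r$ is multiplication by $e^{irt}$.

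Let $h$ be a self-adjoint central element of $N$. It commutes with $1\otimes L^\infty(\R)$, so it lies in $M\mathbin{\bar\otimes}L^\infty(\R)$ and is given by a bounded function $t\mapsto h(t)\in M$. Its translates $\Ad(1\otimes\tau_u)(h)$ are also central. Hence so are its convolutions with real functions in $C_c^\infty(\R)$, and these approximate $h$ in the $\sigma$-weak topology. To prove that $h$ is scalar we may therefore assume, after rescaling, that $t\mapsto h(t)$ is smooth in norm and that $\|h(t)\|,\|h'(t)\|,\|h''(t)\|\le1$ for all $t$.

Since $h$ commutes with $U\otimes1$ and with its own translates, $U$ and the values $h(t)$ generate a commutative C*-algebra $B$. Since $h$ is fixed by $\sigma_r\otimes\Ad\chi_r$ and commutes with $V_a\otimes\tau_{\log a}$, we also have
\begin{equation}\label{eqn:central}
\sigma_r(h(t))=h(t),\qquad h(t)V_a=V_a\,h(t+\log a).
\end{equation}
By continuity these relations hold for every $t$. Differentiating, we see that $h'(t)\in B$ and that $h'$ satisfies \eqref{eqn:central} as well.

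\smallskip
\emph{Step 2: the derivative vanishes.}
Fix $t\in\R$ and $k\in\Z$. By \eqref{eqn:key} and \eqref{eqn:central}, for $1<s\le2$,
\[
\psi(h'(t)U^k)=\frac1{\zeta(s)}\,\rho_s\Big(\sum_{m=1}^\infty m^{-s}h'(t+\log m)U^{km}\Big).
\]
The sum in parentheses belongs to $B$. For a character $\theta$ of $B$, apply Corollary~\ref{cor:estimate}(2) to the function $u\mapsto\theta(h(t+u))$ and the point $z=\theta(U^k)$. This shows that the sum has norm at most $12$. Letting $s\searrow1$, we obtain $\psi(h'(t)U^k)=0$ for all $t$ and $k$.

Now \eqref{eqn:central}, the invariance of $\psi$ and the KMS condition give
\[
\psi(h'(t)V_aU^kV_b^*)=\psi(V_a\,h'(t+\log a)U^kV_b^*)=\delta_{a,b}\,a^{-\beta}\psi(h'(t+\log a)U^k)=0 .
\]
The monomials span a $\sigma$-weakly dense subspace of $M$, so $\psi(h'(t)y)=0$ for every $y\in M$. Taking $y=h'(t)^*$ and using faithfulness, we get $h'(t)=0$.

Thus $h$ is constant. Its value is self-adjoint and commutes with $U$ and, by \eqref{eqn:central}, with every $V_a$. It therefore lies in the centre of the factor $M$, and $h$ is scalar.
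\end{proof}

\end{document}
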